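\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\clr}{\mathsf{clr}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\acc}{\mathrm{acc}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Register Hierarchies for Real-Time Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
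A real-time monitor reads a trace one event at a time and spends a bounded
number of instructions on each event. If its registers hold numbers of
unbounded precision, then a single register has room for the whole trace, and
it is not clear that further registers help. We prove that each of them does.
For monitors with affine updates and order tests over the reals, we determine
the exact trade-off between registers and accuracy on a natural task. With $d$
registers, a monitor can report the bits popped from $k\ge d$ random stacks
with success probability $\frac12+\frac{d}{2k}$ for every order of the pops,
and no choice of coefficients or finite control does better. Hence the
real-time register hierarchy is strict at every level. The same holds for
integer registers, and for the hidden dimension of recurrent ReLU networks. For
monitors with equality tests, we show that $k\ge2$ adders cannot be replaced by
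$k-1$ registers even if these can be multiplied. This settles the real-time
hierarchy problem for adders, which was open beyond three registers.
\end{abstract}

\section{Introduction}\label{sec:intro}

Machines with a finite control and a few numerical registers have been studied
in two communities. In runtime verification they are \emph{register monitors},
which check a trace against a specification while the trace is being
produced~\cite{FHS18}. In analog computation they are \emph{dynamical
recognizers}, which read a word by applying one map per letter to a point of
$\R^d$~\cite{Moore98}; recurrent neural networks are the best-known instance.
In both settings the machine works in \emph{real time}: it may not fall behind
its input. Its most visible resource is the number $d$ of registers.

Without the real-time restriction, this resource soon stops mattering. Six
adders, that is, registers with addition and equality tests, can monitor all
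computable safety properties~\cite{FHS18}, and piecewise-affine maps of the
plane can simulate Turing machines~\cite{KCG94}. With the restriction, much
less is known. Ferr\`ere, Henzinger, and Sara\c{c}~\cite{FHS18} showed that
real-time counter monitors form a strict hierarchy, and that two adders cannot
simulate three counters in real time. Their work leaves open whether every
further adder increases the power of real-time monitors. The question is
equally natural for monitors that can test which of two values is larger. These
can extract digits from their registers, and they subsume real-time Turing
machines. We know of no earlier proof that their hierarchy is even infinite.

The difficulty is that a register limits neither the amount of information that
is stored nor the rate at which it is retrieved. One real number holds
infinitely many bits, and a monitor with large coefficients and many tests can
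read any fixed number of them per step. A lower bound on $d$ must therefore
hold for all sizes of the coefficients and of the finite control, and it cannot
assume anything about how the data are encoded. \emph{We prove such lower
bounds, and they are tight at every level.}

As an example, consider a system with two stacks of bits. It first pushes pairs
of bits, one on each stack, and then pops the stacks in some order. The monitor
has to report each popped bit. Two registers suffice, as each can hold one
stack in its digits. A single register suffices if the pops alternate, as it
can hold the two stacks interleaved. But if the first stack is popped much more
often than the second, the unused bits of the second stack must be set aside.
Linear combinations of shifted copies of the data might seem to offer a way
out, at least for monitors that may occasionally err. We show that they do not.
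On random data, one register achieves accuracy $3/4$ by serving a random one of
the two stacks and guessing for the other, and nothing does better. For $k$
stacks and $d\le k$ registers, the best accuracy is exactly
$\frac12+\frac d{2k}$.

The proof pops the stacks at widely different rates, and asks what the monitor
\emph{would} answer if it were suddenly asked for many bits of one stack. The
register valuations that are consistent with the actual run form a convex set.
If the answers vary over this set, then the set is crossed by a hyperplane with
a short description. We then move to this hyperplane and lose one dimension. If
the answers do not vary, they can be computed from the run so far and from a
few such descriptions, and an entropy bound shows that they are hardly better
than guesses. The first case can occur for at most $d$ of the $k$ stacks.

In Section~\ref{sec:def}, we define the monitors and the stack languages, and
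we give the upper bounds. In Section~\ref{sec:stat}, we pass from finite runs
to a stationary process and bound what its past reveals about its future. In
Section~\ref{sec:order}, we prove the trade-off for order tests and derive the
hierarchies for real registers, integer registers, and recurrent networks. In
Section~\ref{sec:eq}, we prove the hierarchy for adders by a separate, shorter
argument. Table~\ref{tab:summary} lists the results.

\smallskip
\noindent\textbf{Related work.}
Real-time hierarchies are classical for counters~\cite{FMR68} and for tapes.
Rabin~\cite{Rabin63} separated two tapes from one, and
Aanderaa~\cite{Aanderaa74} separated $k$ tapes from $k-1$. Aanderaa's proof was
recast in information-theoretic terms by Paul, Seiferas, and
Simon~\cite{PSS81}, and extended in~\cite{Paul82,PSSN90}. We take two ideas
from this line of work: driving $k$ stacks at very different rates, and working
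at a time scale at which a run reuses little information. Those proofs count
the tape cells that are revisited. A register has no cells, as one instruction
may change all of its digits, and we use convexity and entropy rates instead.
Vit\'anyi~\cite{Vitanyi84} obtained hierarchies for a general class of storage
devices that Turing machines can simulate in real time, and He and
Wu~\cite{HW26} carried the tape hierarchy over to a neural model of spatial
memory. Such transfers do not reach real registers, which can recognize
undecidable languages.

Moore~\cite{Moore98} separated classes of dynamical recognizers by arguments
based on the Vapnik--Chervonenkis dimension; see also~\cite{GJ95}. In bounds of
this kind, fewer dimensions can be offset by more pieces or a higher degree.
For vector automata, which have linear updates and equality tests, hierarchies
are known when the machine is blind and its states are counted~\cite{SYS13}, or
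when the matrix entries are bounded~\cite{Salehi19}. We impose no such
restrictions.

Simulations of stack machines by recurrent networks use at least one coordinate
per stack~\cite{SS95,MJLLS26}. Theorem~\ref{thm:real} shows that this is
necessary in real time. Limitations of recurrent networks have mostly been
studied at finite precision; see, e.g.,~\cite{WGY18,ZLWS26}. Our bounds hold
for exact real arithmetic.

\section{Definitions}\label{sec:def}

We write $[k]=\{1,\dots,k\}$. A \emph{flat} is a nonempty affine subspace of
$\R^d$. Entropy $H$ and mutual information $I$ are measured with natural
logarithms.

\subsection{Register monitors}

\begin{definition}\label{def:affine}
An \emph{affine monitor} $M$ with $d$ registers over a finite alphabet $\Sigma$
consists of a finite set $Q$ of states, a set of accepting states, an initial
\emph{configuration} in $Q\times\R^d$, a finite set $\Lambda$ of affine
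functions $\R^d\to\R$ called \emph{tests}, and a finite set $\Delta$ of
\emph{edges}. For every state $q$, letter $\sigma$, and sign pattern
$\gamma:\Lambda\to\{-,0,+\}$, there is exactly one edge
$(q,\sigma,\gamma,A,q')$. Here $q'$ is a state and the \emph{update}
$A:\R^d\to\R^d$ is an affine map.
\end{definition}

On reading $\sigma$ in the configuration $(q,x)$, the monitor takes the edge
whose pattern gives the signs of the tests at $x$, and moves to $(q',A(x))$.
Its \emph{verdict} on a word is $1$ if it ends in an accepting state, and $0$
otherwise. It \emph{recognizes} the set of words with verdict~$1$. All
coefficients may be arbitrary reals. If the coefficients and the initial
register values are integers, we call $M$ an \emph{integer monitor}.

\begin{definition}
An \emph{equality monitor} is defined in the same way, except that the
registers range over $\C$, the tests and updates are polynomial with complex
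coefficients, and a pattern records only which tests vanish. An \emph{adder
monitor} is an equality monitor whose initial values are natural numbers, whose
updates assign to each register a sum of registers and ones, and whose tests
are differences of two registers.
\end{definition}

\begin{remark}\label{rem:model}
A bounded sequence of assignments and tests can be merged into the choice of a
single edge, by composing the tests with the assignments that precede them. So
the definitions allow any constant number of instructions per letter, and
temporary variables are not counted as registers. For the same reason, we may
let the verdict depend on tests of the final register values.
\end{remark}

\begin{remark}
The monitors of~\cite{FHS18} watch infinite traces and signal a safety
violation as soon as it occurs. Our separations carry over to that setting.
Given $L\subseteq\Sigma^*$, add a letter $!$ and forbid all prefixes $w!$ with
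$w\in\Sigma^*\setminus L$. A monitor for $L$ yields a real-time monitor for
this safety property, and the converse holds by Remark~\ref{rem:model}. Neither
direction needs additional registers.
\end{remark}

\subsection{Stack languages and accuracy}

Fix $k\ge1$ and consider $k$ stacks of bits, each of which initially holds
infinitely many zeros. The alphabet consists of the \emph{columns}
$b\in\{0,1\}^k$ and of the set $\Pi=\{\pop_1,\dots,\pop_k\}$. The column $b$
pushes $b_i$ on stack $i$ for every $i\in[k]$. The letter $\pop_i$ removes and
returns the top bit of stack~$i$. The language $\St_k$ contains the words whose
last letter is a pop that returns~$1$.

\begin{definition}
For $N\in\N$ and $w\in\Pi^+$, let $\acc_M(N,w)$ be the probability that the
verdict of $M$ on $uw$ agrees with $\St_k$, where $u$ is a uniformly random
word of $N$ columns. The \emph{accuracy} of $M$ is
\[
  \acc(M)=\inf_{w\in\Pi^+}\ \liminf_{N\to\infty}\ \acc_M(N,w).
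\]
\end{definition}

A monitor that recognizes $\St_k$ has accuracy $1$, and a monitor with a
constant verdict has accuracy $1/2$. The upper bounds use the Cantor encoding
of stacks, as in~\cite{SS95}.

\begin{proposition}\label{pro:upper}
The language $\St_k$ is recognized by an affine monitor with $k$ registers and
rational coefficients, and by an integer monitor with $k+1$ registers. For
$0\le d\le k$, some affine monitor with $d$ registers has accuracy
$\frac12+\frac d{2k}$.
\end{proposition}

\begin{proof}
Represent a stack $s_1s_2\cdots$, listed from the top, by
$x=\sum_j 2s_j3^{-j}$, which lies in $[0,\frac13]\cup[\frac23,1]$. Pushing $b$
is the update $x\gets(x+2b)/3$. A pop returns $b=1$ iff $x\ge1/2$, and it
performs $x\gets3x-2b$. This gives the first monitor.

For the second, write the value for stack $i$ as $y_i/z$, starting from $y_i=0$
and $z=1$. A column $b$ performs $y_i\gets y_i+2b_iz$ for all $i$, and then
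$z\gets3z$. The letter $\pop_i$ returns $b=1$ iff $2y_i\ge z$, and it performs
$y_i\gets3y_i-2bz$.

For the third, read columns as binary numbers. The monitor ignores its input up
to and including the first column whose value $j$ is less than $k$. From then
on, it simulates the stacks $j+1,\dots,j+d$, with indices modulo $k$, and
answers $0$ for the others. Fix $w\in\Pi^+$. With probability tending to $1$ as
$N\to\infty$, the value $j$ is chosen before the last $|w|$ columns. Given this
event, $j$ is uniform and independent of those columns, which contain all bits
that $w$ pops. So $\acc_M(N,w)$ tends to $\frac dk+\frac12(1-\frac dk)$.
\end{proof}

\section{Stationary Behaviors}\label{sec:stat}

In this section and the next, $M$ is an affine monitor with $d$ registers over
the alphabet of $\St_k$.

\subsection{Behaviors and cells}

A \emph{behavior} is a pair $\omega=(\tau,s)$, where $\tau$ is any function
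from $\Pi^+$ to $\Delta$, and $s$ is a $k$-tuple of infinite bit sequences. The
set $\Omega$ of behaviors is a countable product of finite sets, and hence a
compact metrizable space. For a configuration $(q,x)$, let $\tau_{q,x}(w)$ be
the last edge that $M$ takes when it reads $w$ from $(q,x)$. The \emph{behavior
after} an input word is $(\tau_{q,x},s)$, where $(q,x)$ is the configuration
and $s$ lists the contents of the stacks after that word.

A behavior $(\tau,s)$ is \emph{correct on} $w\in\Pi^+$ if the target of the
edge $\tau(w)$ is accepting exactly when the last pop of $w$, executed from
$s$, returns $1$.

A \emph{window} is a finite set $W\subseteq\Pi^+$ that contains $\pop_1$ and is
closed under taking nonempty prefixes. Let $q$ be the source of the edge
$\tau(\pop_1)$. The \emph{cell} of $\tau$ on $W$ is
\[
  C_W(\tau)=\{x\in\R^d:\tau_{q,x}(w)=\tau(w)\text{ for all }w\in W\}.
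\]
It depends only on the restriction $\tau|_W$, so each window has finitely many
cells. \emph{Every cell is convex.} Indeed, suppose that $C_W(\tau)$ is
nonempty. For $w\in W$, compose the updates of the edges that $\tau$ assigns to
the nonempty proper prefixes of $w$. A point lies in the cell iff, for every
$w\in W$, its image under this affine map has the sign pattern of $\tau(w)$.
Each of these conditions defines a convex set.

Fix a word $R\in\Pi^+$, which we call a \emph{round}. Define the continuous map
$T:\Omega\to\Omega$ by $T(\tau,s)=(\tau',s')$, where $\tau'(w)=\tau(Rw)$ and
$s'$ results from $s$ by the pops in $R$. It maps the behavior after $u$ to the
behavior after $uR$. The next lemma uses the averaging argument of Krylov and
Bogolyubov~\cite[Ch.~6]{Walters82}.

\begin{lemma}\label{lem:measure}
For every round $R$, there is a probability measure $\mu_R$ on $\Omega$ with
the following properties.
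\begin{enumerate}[(i)]
\item The map $T$ preserves $\mu_R$.
\item The bits of $s$ are independent and uniform.
\item For every $w\in\Pi^+$, the behavior is correct on $w$ with probability at
  least $\acc(M)$.
\item For every window $W$, the cell $C_W(\tau)$ is almost surely nonempty.
\item If $M$ is an integer monitor that recognizes $\St_k$, then for every
  window $W$, the cell $C_W(\tau)$ is almost surely unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_N$ be the law of the behavior after $N$ uniformly random columns. By
compactness, a subsequence of $(\nu_N)$ has a weak limit $\nu$. Likewise, a
subsequence of the averages $\frac1m\sum_{t<m}T^t\nu$ has a weak limit $\mu_R$,
where $T^t\nu$ denotes the image measure. Applying $T$ changes the probability
of any event under the $m$-th average by at most $1/m$. As $T$ is continuous,
this gives~(i).

The events in (ii)--(v) depend on finitely many coordinates. They are therefore
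clopen, and their probabilities converge under weak limits. So it suffices to
check (ii)--(v) for each $T^t\nu$. This measure is a limit of the laws of the
behavior after $uR^t$, where $u$ consists of $N$ random columns and
$N\to\infty$. Property~(ii) is immediate. Property~(iii) follows from
$\liminf_N\acc_M(N,R^tw)\ge\acc(M)$. Property~(iv) holds because
$x\in C_W(\tau_{q,x})$.

For (v), note that only finitely many integer points lie in bounded cells of
$W$. Since $M$ recognizes $\St_k$, its configuration determines the contents of
the stacks. For $N\ge t|R|$, the contents after $uR^t$ are uniformly
distributed over $2^{kN-t|R|}$ possibilities. Thus the probability that the
configuration lies in a given finite set tends to~$0$.
\end{proof}

\subsection{Predicting a stationary process}

We need two facts about entropy; see~\cite{CT06} for the background. The first
is standard. It says that even a very long past reveals little about a long
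stretch of the future. For a process $(Z_t)_{t\ge0}$, we write $Z_{[t,t')}$ for
$(Z_t,\dots,Z_{t'-1})$.

\begin{lemma}\label{lem:past}
Let $(Z_t)_{t\ge0}$ be a stationary process with values in a finite set, and
let $\delta>0$. For all sufficiently large $n$, we have
$I(Z_{[0,t)};Z_{[t,t+n)})\le\delta n$ simultaneously for all $t\ge0$.
\end{lemma}

\begin{proof}
By stationarity, the numbers $h_j=H(Z_j\mid Z_{[0,j)})$ are nonincreasing. Let
$h$ be their limit. By the chain rule, the mutual information equals
$\sum_{j<n}(h_j-h_{t+j})$. This is at most $\sum_{j<n}(h_j-h)$, which is $o(n)$
and does not depend on $t$.
\end{proof}

The second fact says that a short piece of advice does not help much in
predicting many bits, even if the advice depends on the future.

\begin{lemma}\label{lem:advice}
Let $\alpha,Y_0,\dots,Y_m$ be random variables with finite ranges, and put
$V_j=(\alpha,Y_0,\dots,Y_j)$. For $0\le j<m$, suppose that
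\begin{itemize}
\item $B_j\in\{0,1\}^b$ is uniform and is a function of $Y_{j+1}$,
\item $E_j$ is an event that is determined by $V_j$, and
\item $\hat B_j\in\{0,1\}^b$ is a function of $V_j$ outside $E_j$.
\end{itemize}
Then the expected fraction of the $mb$ positions in which the strings
$\hat B_j$ and $B_j$ agree is at most
\[
  \frac12+\frac1{2m}\sum_{j<m}\Pr(E_j)+\sqrt{\eta/2},
\]
where
\[
  \eta=\frac1{mb}\Bigl(H(\alpha)+\sum_{j<m}I(Y_{[0,j+1)};Y_{j+1})\Bigr).
\]
\end{lemma}

\begin{proof}
We have
\[
  I(B_j;V_j)\le I(Y_{j+1};Y_{[0,j+1)})+I(Y_{j+1};\alpha\mid Y_{[0,j+1)}).
\]
By the chain rule, the last terms sum to at most $H(\alpha)$. Hence
$\sum_jI(B_j;V_j)\le\eta mb$. The bits $\beta$ of $B_j$ are independent, so
$\sum_\beta I(\beta;V_j)\le I(B_j;V_j)$. Thus $I(\beta;V_j)$ is at most $\eta$
on average over all $mb$ bits.

For one such bit, let $\xi=|\Pr(\beta=1\mid V_j)-\frac12|$. Given $V_j$, the
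corresponding bit of $\hat B_j$ equals $\beta$ with probability at most $1$ on
$E_j$, and at most $\frac12+\xi$ outside $E_j$. So it equals $\beta$ with
probability at most $\frac12+\frac12\Pr(E_j)+\mathbb E\xi$. Pinsker's
inequality gives $2\,\mathbb E\xi^2\le I(\beta;V_j)$, and therefore
$\mathbb E\xi\le\sqrt{I(\beta;V_j)/2}$. Now average over the bits and use the
concavity of the square root.
\end{proof}

\section{Monitors with Order Tests}\label{sec:order}

We treat real and integer registers together. For each round $R$, fix a measure
$\mu_R$ as in Lemma~\ref{lem:measure}. Call $d'\in\N$ \emph{admissible} if, for
every round $R$ and every window $W$, there is a family of at most $2d+1$ flats
of dimension at most $d'$ such that, $\mu_R$-almost surely, $C_W(\tau)$ meets
one of them. By Lemma~\ref{lem:measure}(iv), the number $d$ is admissible, with
the family $\{\R^d\}$. We will show that $\acc(M)\le\frac12+\frac{d'}{2k}$ for
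every admissible $d'$. Fix such a $d'$, and fix $\delta>0$.

\subsection{Rates and time scales}\label{sec:scales}

Let $\mathcal G_m$ be the set of functions $\ell\circ A$, where
$\ell\in\Lambda$ and $A$ is a composition of fewer than $m$ updates of $M$,
possibly none. With $c=\ln((|\Lambda|+1)(|\Delta|+1))$, we have
\begin{equation}\label{eq:count}
  \ln(|\mathcal G_m|+1)\le cm\qquad\text{for all }m\ge1.
\end{equation}
Choose an integer $\rho\ge\max(2,4c/\delta)$. Put $r_i=\rho^{k-i}$ and
\[
  R=\pop_1^{r_1}\pop_2^{r_2}\cdots\pop_k^{r_k}.
\]
Thus stack $1$ is the fastest and stack $k$ is the slowest. From now on,
probabilities refer to $\mu_R$, and time is counted in rounds.

Next, we choose a length $n_i$ and a \emph{probe} $w_i\in\Pi^+$ for
$i=1,\dots,k$, in this order. Put $n_0=1$. Given $w_1,\dots,w_{i-1}$, let $U_i$
be the set of nonempty prefixes of the words $R,w_1,\dots,w_{i-1}$. Define
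\[
  Z^i(\tau,s)=\bigl(\tau|_{U_i},\ \text{the bits that $R$ pops from $s$}\bigr)
\]
and $Z^i_t=Z^i\circ T^t$. This process records the actual run, the popped bits,
and the runs that the earlier probes would cause at each time. It is stationary
and takes finitely many values. By Lemma~\ref{lem:past}, we can choose a
positive multiple $n_i$ of $n_{i-1}$ such that $\delta n_i\ge\ln(2d+1)$ and
\begin{equation}\label{eq:scale}
  I(Z^i_{[0,t)};Z^i_{[t,t+n_i)})\le\delta n_i\qquad\text{for all }t\ge0.
\end{equation}
We then put
\[
  w_i=\pop_i^{2r_in_i}.
\]
This probe asks at once for all bits that the next $2n_i$ rounds would pop from
stack $i$. Finally, define $U_{k+1}$ in the same way as the other sets $U_i$,
and put $n=n_{k+1}=n_k$.

The range of $Z^i$ may be enormous, but this affects only the size of $n_i$.
The constant $c$, and with it the round $R$, is fixed before any of these
choices.

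\subsection{Cutting flats}

For $i\in[k+1]$, a \emph{block of level $i$} is an interval
$J=[t,t+n_i)\subseteq[0,n)$ with $t$ a multiple of $n_i$. We regard blocks of
different levels as distinct. The only block of level $k+1$ is the \emph{root}.
A block $J$ of level $i\le k$ is contained in exactly one block of level $i+1$,
its \emph{parent} $J^+$.

To the block $J=[t,t+n_i)$ of level $i$, we associate
\[
  W(J)=\{R^jv:0\le j<t+n_i,\ v\in U_i\},
\]
which is a window, and its cell $K(J)=C_{W(J)}(\tau)$. All these cells are sets
of register valuations at time~$0$. Since $W(J)\subseteq W(J^+)$, we have
\begin{equation}\label{eq:nested}
  K(J^+)\subseteq K(J).
\end{equation}

Now let $i\le k$. The cell $K(J)$ is a function of $Z^i_{[0,t+n_i)}$. Let $q$
be the source of $\tau(\pop_1)$. From all configurations $(q,x)$ with
$x\in K(J)$, the monitor takes the same edges on $R^t$. It thus reaches
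$(q_t,A_t(x))$, where the state $q_t$ and the affine map $A_t$ are functions of
$Z^1_{[0,t+1)}$. The \emph{response} of $x$ in $J$ is the sequence of edges
that $M$ takes on $w_i$ from $(q_t,A_t(x))$. The \emph{true response} in $J$ is
the sequence of the edges $\tau(R^tv)$, where $v$ runs through the nonempty
prefixes of $w_i$. These words $R^tv$ belong to $W(J^+)$. Hence
\begin{equation}\label{eq:true}
  \text{every $x\in K(J^+)$ gives the true response in $J$.}
\end{equation}

Since $d'$ is admissible, there is a fixed family of at most $2d+1$ flats of
dimension at most $d'$, one of which almost surely meets the cell of the root.
Call the first one that does the \emph{root flat}. We discard the null set on
which there is none.

\begin{lemma}\label{lem:flats}
One can assign to every block $J=[t,t+n_i)$ of level $i\le k$ a random label
$\lambda(J)\in\mathcal G_{|w_i|}\cup\{\bot\}$ such that the following holds.
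Say that $J$ is \emph{cut} if $\lambda(J)\ne\bot$.
\begin{enumerate}[(a)]
\item Every time in $[0,n)$ lies in at most $d'$ cut blocks.
\item The root flat, the labels of the blocks of levels $i+1,\dots,k$, and
  $Z^i_{[0,t+n_i)}$ together determine whether $J$ is cut. If it is not, they
  also determine the true response in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We go down from the root and assign to each block $J$ a flat $F(J)$ that meets
$K(J)$; see Figure~\ref{fig:blocks}. The root receives the root flat. Let $J$
have level $i\le k$, and suppose that $F(J^+)$ is defined. The set
\[
  G(J)=F(J^+)\cap K(J)
\]
is convex. It contains a point of $K(J^+)$ by~\eqref{eq:nested}, and this point
gives the true response in $J$ by~\eqref{eq:true}.

Suppose first that all points of $G(J)$ give the same response in $J$. This
common response is then the true one. We put $\lambda(J)=\bot$ and
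$F(J)=F(J^+)$, which meets $K(J)$.

Otherwise, take $x,y\in G(J)$ with different responses, and consider the first
position in which these differ. Up to there, the two runs have taken the same
edges, so they are in the same state and have applied the same updates. Some
test must therefore have different signs in the two runs. That is, for some
$g\in\mathcal G_{|w_i|}$, the affine function $g\circ A_t$ does not have a
constant sign on $G(J)$. Let $\lambda(J)$ be the first such $g$ in a fixed
order, and put
\[
  F(J)=\{z\in F(J^+):g(A_t(z))=0\}.
\]
As $G(J)$ is convex, $g\circ A_t$ vanishes at some point of $G(J)$. So $F(J)$
meets $K(J)$. Moreover, $g\circ A_t$ is not constant on $F(J^+)$, so
$\dim F(J)=\dim F(J^+)-1$.

The blocks that contain a given time form a chain. Along it, the dimension
starts at no more than $d'$, drops by one at each cut block, and remains
nonnegative. This proves~(a).

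For (b), the flat $F(J^+)$ is determined by the root flat, the labels of the
blocks above $J$, and the maps $A_{t'}$ at the starting times $t'$ of those
blocks. All these times satisfy $t'\le t$. The maps $A_{t'}$, the cell $K(J)$,
and the pair $(q_t,A_t)$ are functions of $Z^i_{[0,t+n_i)}$. Thus the data
in~(b) determine $G(J)$ and the response of each of its points. They therefore
determine which of the two cases applies and, in the first case, the true
response.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.05cm,y=0.55cm,font=\footnotesize]
\foreach \xa/\xb/\row/\val/\col in {
  0/6/3/2/white, 0/6/2/1/lightgray, 0/3/1/0/lightgray, 3/6/1/1/white,
  0/1/0/0/white, 1/2/0/0/white, 2/3/0/0/white,
  3/4/0/0/lightgray, 4/5/0/1/white, 5/6/0/0/lightgray}
  {\draw[fill=\col] (\xa,\row) rectangle (\xb,\row+0.8);
   \node at ({(\xa+\xb)/2},\row+0.4) {$\val$};}
\node[anchor=east] at (0,3.4) {root};
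\node[anchor=east] at (0,2.4) {level 3};
\node[anchor=east] at (0,1.4) {level 2};
\node[anchor=east] at (0,0.4) {level 1};
\end{tikzpicture}
\caption{Blocks for $k=3$ and $d'=2$, with time running from left to right.
Cut blocks are shaded, and each block shows the dimension of its flat.}
\label{fig:blocks}
\end{figure}

All choices above depend on finitely many coordinates of the behavior, so no
question of measurability arises.

\subsection{The trade-off between registers and accuracy}

A label of level $h$ costs $O(r_h)$ nats per round. Because the rates fall off
quickly, all labels above level $i$ together carry far less information than
the bits popped from stack~$i$.

\begin{proposition}\label{pro:main}
If $d'$ is admissible, then $\acc(M)\le\frac12+\frac{d'}{2k}$.
\end{proposition}

\begin{proof}
Let $\kappa_i$ be the expected fraction of the blocks of level $i$ that are
cut. Averaging Lemma~\ref{lem:flats}(a) over the times in $[0,n)$ gives
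\begin{equation}\label{eq:budget}
  \kappa_1+\dots+\kappa_k\le d'.
\end{equation}

Fix $i\in[k]$. We apply Lemma~\ref{lem:advice} with $m=n/n_i$, $b=r_in_i$, and
\[
  Y_j=Z^i_{[jn_i,(j+1)n_i)}\qquad(0\le j\le m).
\]
Let $\alpha$ consist of the root flat and all labels of levels $i+1,\dots,k$.
For $j<m$, let $J_j$ be the block of level $i$ that starts at time $jn_i$, and
let $E_j$ be the event that $J_j$ is cut. Let $B_j$ consist of the bits in
positions $b+1,\dots,2b$ of stack $i$ at time $jn_i$. Let $\hat B_j$ consist of
the verdicts after the last $b$ edges of the true response in $J_j$.

The string $B_j$ is uniform by Lemma~\ref{lem:measure}(ii). Its bits are popped
during the rounds in $[(j+1)n_i,(j+2)n_i)$, so it is a function of $Y_{j+1}$.
The conditions on $E_j$ and $\hat B_j$ hold by Lemma~\ref{lem:flats}(b). The
strings $\hat B_j$ and $B_j$ agree in position $l$ iff the behavior is correct
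on $R^{jn_i}\pop_i^{b+l}$. By Lemma~\ref{lem:measure}(iii), this has
probability at least $\acc(M)$.

It remains to bound $\eta$. There are $n/n_h$ blocks of level $h$, and
$|w_h|=2r_hn_h$. So~\eqref{eq:count} gives
\begin{align*}
  H(\alpha)&\le\ln(2d+1)+\sum_{h=i+1}^k\frac n{n_h}\cdot2cr_hn_h\\
  &\le\delta n+\frac{4c}{\rho}\,r_in\ \le\ 2\delta r_in.
\end{align*}
By~\eqref{eq:scale}, we also have
\[
  \sum_{j<m}I(Y_{[0,j+1)};Y_{j+1})\le m\delta n_i=\delta n.
\]
Since $mb=r_in$, it follows that $\eta\le3\delta$. Lemma~\ref{lem:advice} now
yields
\[
  \acc(M)\le\frac12+\frac{\kappa_i}2+\sqrt{3\delta/2}.
\]
Averaging over $i\in[k]$ and using~\eqref{eq:budget}, we obtain
$\acc(M)\le\frac12+\frac{d'}{2k}+\sqrt{3\delta/2}$. The number $\delta>0$ was
arbitrary.
\end{proof}

\begin{theorem}\label{thm:real}
For all $k\ge1$ and $0\le d\le k$, the best accuracy for $\St_k$ of an affine
monitor with $d$ registers is exactly
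\[
  \frac12+\frac d{2k}.
\]
In particular, $\St_k$ is recognized by an affine monitor with $k$ registers
and rational coefficients, and by no affine monitor with $k-1$ registers and
real coefficients.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pro:main} with $d'=d$. The matching monitors are given
by Proposition~\ref{pro:upper}.
\end{proof}

Any stack can be kept in one real register. So Theorem~\ref{thm:real} contains
the case of Aanderaa's theorem~\cite{Aanderaa74} in which $k$ stacks are
compared with $k-1$ stacks.

\subsection{Integer registers and recurrent networks}

The integer monitor of Proposition~\ref{pro:upper} spends one register on a
common denominator. This extra register cannot be saved.

\begin{theorem}\label{thm:int}
For every $k\ge1$, the language $\St_k$ is recognized by an integer monitor
with $k+1$ registers, and by none with $k$ registers.
\end{theorem}

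\begin{proof}
Suppose that an integer monitor $M$ with $d=k$ registers recognizes $\St_k$. We
show that $k-1$ is admissible. Fix a round and a window $W$. As $W$ has
finitely many cells, there is an $L>0$ such that every nonempty cell meets the
open cube $(-L,L)^k$. An unbounded cell also has a point outside this cube.
Being convex, it meets one of the $2k$ hyperplanes $x_j=\pm L$. By
Lemma~\ref{lem:measure}(v), the cell $C_W(\tau)$ is almost surely unbounded. So
$k-1$ is admissible, and Proposition~\ref{pro:main} gives
$1=\acc(M)\le\frac12+\frac{k-1}{2k}$, a contradiction. The upper bound is in
Proposition~\ref{pro:upper}.
\end{proof}

A \emph{recurrent network of dimension $d$} has an initial vector in $\R^d$, a
transition map $f_\sigma:\R^d\to\R^d$ for each letter $\sigma$, and a readout
$g:\R^d\to\R$. It applies one transition map per letter and accepts if the
readout of the final vector is positive. The maps are computed by feedforward
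networks of any depth and width with real weights. Their activations are
piecewise affine with finitely many pieces, as are the ReLU, saturated linear,
and threshold activations.

\begin{corollary}\label{cor:rnn}
For every $k\ge1$, the language $\St_k$ is recognized by a recurrent ReLU
network of dimension $k$ with rational weights. A recurrent network of
dimension $d<k$ has accuracy at most $\frac12+\frac d{2k}$, and hence does not
recognize $\St_k$.
\end{corollary}

\begin{proof}
The maps $f_\sigma$ and $g\circ f_\sigma$ are affine on each of finitely many
pieces, and the pieces are defined by affine equations and inequalities. So a
network of dimension $d$ is an affine monitor with $d$ registers, and
Theorem~\ref{thm:real} applies.

For the construction, let $x_1,\dots,x_k$ encode the stacks as in
Proposition~\ref{pro:upper}, and let $y\in\{0,1\}$ be the current verdict. The
network stores $h=(x_1+3y,x_2,\dots,x_k)$. Write $z^+=\max(z,0)$ and
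$\theta(z)=(z-1)^+-(z-2)^+$. Then $y=\theta(h_1)$ and $x_1=h_1-3y$, and the top
bit of stack $i$ is $\theta(3x_i)$. A column $b$ sets $y\gets0$ and
$x_i\gets(x_i+2b_i)/3$ for all $i$. The letter $\pop_i$ sets
$y\gets\theta(3x_i)$ and then $x_i\gets3x_i-2y$. All these maps are ReLU
networks with rational weights, and the readout is $h_1-2$.
\end{proof}

The same proof shows that the piecewise-linear dynamical recognizers
of~\cite{Moore98} form a strict hierarchy in the dimension.

\section{Monitors with Equality Tests}\label{sec:eq}

To separate adder monitors, we need languages that can be recognized without
order tests. For $k\ge2$, consider $k$ binary strings, initially empty. The
letter $\clr_i$ empties string $i$, the letter $\app_{i,b}$ appends the bit $b$
to it, and the letters $\cmp_{i,j}$ with $i\ne j$ change nothing. The language
$\Eq_k$ contains the words that end in some $\cmp_{i,j}$ at a time when the
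strings $i$ and $j$ are equal.

The lower bound uses generic computation paths and degree bounds, which are
standard tools of algebraic complexity~\cite{BCS97}. We use B\'ezout's
inequality in the following form~\cite{Heintz83}. Let $V\subseteq\C^d$ be an
irreducible variety, and let $f$ be a polynomial that does not vanish
identically on $V$. Then $V\cap\{f=0\}$ has at most $\deg V\cdot\deg f$
irreducible components. Each has dimension $\dim V-1$ and degree at most
$\deg V\cdot\deg f$.

\begin{lemma}\label{lem:generic}
Let $M$ be an equality monitor with $d$ registers whose tests and updates have
degree at most $D\ge1$. For every irreducible variety $V\subseteq\C^d$, state
$q$, and word $w$ of length $l$, there is a polynomial $f$ of degree at most
$|\Lambda|\,lD^l$ with the following properties. It does not vanish identically
on $V$, and $M$ takes the same edges on $w$ from all configurations $(q,x)$
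with $x\in V$ and $f(x)\ne0$.
\end{lemma}

\begin{proof}
We choose the edges one at a time. Let $A$ be the composition of the updates of
the edges chosen so far. For the next letter, take the edge from the current
state whose pattern declares a test $\ell$ to be zero iff $\ell\circ A$
vanishes identically on $V$. Let $f$ be the product, over all $l$ steps, of the
polynomials $\ell\circ A$ that do not vanish identically on $V$. There are at
most $|\Lambda|\,l$ factors, each of degree at most $D^l$. As $V$ is
irreducible, $f$ does not vanish identically on $V$. Every $x\in V$ with
$f(x)\ne0$ follows the chosen edges.
\end{proof}

\begin{theorem}\label{thm:eq}
For every $k\ge2$, the language $\Eq_k$ is recognized by an adder monitor with
$k$ registers, and by no equality monitor with $k-1$ registers.
\end{theorem}

\begin{proof}
The adder monitor represents a string $u$ by the number with binary expansion
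$1u$. It starts with $x_i=1$ for all $i$. It performs $x_i\gets1$ on $\clr_i$
and $x_i\gets x_i+x_i+b$ on $\app_{i,b}$, and it tests $x_i=x_j$ on
$\cmp_{i,j}$.

Suppose that an equality monitor $M$ with $k-1$ registers recognizes $\Eq_k$.
We may assume that $|\Lambda|\ge1$. Let $D\ge1$ bound the degrees of its tests
and updates. Put $\varepsilon_0=1/|Q|$ and $D_0=1$. For $i=1,\dots,k$, choose
$m_i\ge1$ with $2^{-m_i}\le\varepsilon_{i-1}/2$, and put
\begin{align*}
  D_i&=D_{i-1}\,|\Lambda|\,(m_i+2)\,D^{m_i+2},\\
  \varepsilon_i&=\varepsilon_{i-1}2^{-m_i}/D_i.
\end{align*}
Let $X=\{0,1\}^{m_1}\times\dots\times\{0,1\}^{m_k}$. The \emph{density} of
$S\subseteq X$ is $|S|/|X|$. For each $u=(u_1,\dots,u_k)\in X$, fix a word that
writes $u_1,\dots,u_k$ into the $k$ strings, and let $(q(u),x(u))$ be the
configuration after this word. Let $q$ be a most frequent value of $q(u)$.

For $i=0,\dots,k$, we construct a set $S_i\subseteq X$ of density at least
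$\varepsilon_i$ on which $q(u)=q$, and an irreducible variety $V_i$ that
contains $x(S_i)$. It has dimension $k-1-i$ and degree at most $D_i$. For
$i=k$, this places a nonempty set in a variety of negative dimension, which is
a contradiction. We start with $S_0=\{u:q(u)=q\}$ and $V_0=\C^{k-1}$.

Given $S_{i-1}$ and $V_{i-1}$, let $y$ be a most frequent value of $u_i$ on
$S_{i-1}$. Split $S_{i-1}$ into $S^=$ and $S^{\ne}$ according to whether
$u_i=y$. The set $S^=$ has density at least $\varepsilon_{i-1}2^{-m_i}$, by the
choice of $y$. Its density is also at most $2^{-m_i}\le\varepsilon_{i-1}/2$.
Hence $S^{\ne}$, too, has density at least
$\varepsilon_{i-1}/2\ge\varepsilon_{i-1}2^{-m_i}$.

Pick $j\ne i$ and consider the word
\[
  w=\clr_j\,\app_{j,y_1}\cdots\app_{j,y_{m_i}}\,\cmp_{i,j}.
\]
From $(q,x(u))$, the monitor accepts $w$ if $u\in S^=$ and rejects it if
$u\in S^{\ne}$. Let $f$ be given by Lemma~\ref{lem:generic} for $V_{i-1}$, $q$,
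and $w$. All points of $V_{i-1}$ with $f\ne0$ lead to the same verdict. So $f$
vanishes on all of $x(S^=)$ or on all of $x(S^{\ne})$. By B\'ezout's
inequality, $V_{i-1}\cap\{f=0\}$ has at most $D_i$ components, each of
dimension $k-1-i$ and degree at most $D_i$. One of them contains $x(S_i)$ for a
set $S_i\subseteq S_{i-1}$ of density at least
$\varepsilon_{i-1}2^{-m_i}/D_i=\varepsilon_i$. We take this component as $V_i$.
\end{proof}

Consequently, the real-time hierarchy is strict for adder monitors, for
equality monitors, and for every instruction set between the two.

\begin{table}[t]
\centering
\caption{Least number of registers needed in real time.}
\label{tab:summary}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llccl}
\toprule
Updates & Tests & Language & Registers & \\
\midrule
affine over $\R$ or $\mathbb Q$ & order & $\St_k$ & $k$ & Thm.~\ref{thm:real}\\
affine over $\mathbb Z$ & order & $\St_k$ & $k+1$ & Thm.~\ref{thm:int}\\
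ReLU networks & readout & $\St_k$ & $k$ & Cor.~\ref{cor:rnn}\\
addition over $\N$ & equality & $\Eq_k$ & $k$ & Thm.~\ref{thm:eq}\\
polynomial over $\C$ & equality & $\Eq_k$ & $k$ & Thm.~\ref{thm:eq}\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion and Future Work}

We showed that, in real time, unbounded precision is no substitute for
registers. With affine updates and order tests, each real register is worth
exactly one stack, both for exact monitoring and for monitoring with errors.
With equality tests, not even multiplication can make up for a missing
register.

Our results do not cover polynomial updates combined with order tests, or
networks with smooth activations such as $\tanh$. The cells of such machines
need not be connected. Two points of a cell may then respond differently to a
probe although no test of the probe vanishes anywhere in the cell, and the
proof of Lemma~\ref{lem:flats} breaks down.

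A second direction is quantitative. The time scales in
Section~\ref{sec:scales} come from a limit argument, so we obtain no bound on
the length of the traces on which a given monitor must fail. Such a bound would
be a first step toward showing, as Paul~\cite{Paul82} did for tapes, that an
online simulation with one register fewer needs superlinear total time.

\begin{thebibliography}{99}

\bibitem{FHS18}
T.~Ferr\`ere, T.~A. Henzinger, and N.~E. Sara\c{c}, ``A theory of register
monitors,'' in \emph{Proc. LICS}, 2018, pp. 394--403.

\bibitem{Moore98}
C.~Moore, ``Dynamical recognizers: real-time language recognition by analog
computers,'' \emph{Theoret. Comput. Sci.}, vol. 201, pp. 99--136, 1998.

\bibitem{KCG94}
P.~Koiran, M.~Cosnard, and M.~Garzon, ``Computability with low-dimensional
dynamical systems,'' \emph{Theoret. Comput. Sci.}, vol. 132, pp. 113--128,
1994.

\bibitem{FMR68}
P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg, ``Counter machines and counter
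languages,'' \emph{Math. Systems Theory}, vol.~2, pp. 265--283, 1968.

\bibitem{Rabin63}
M.~O. Rabin, ``Real time computation,'' \emph{Israel J. Math.}, vol.~1,
pp. 203--211, 1963.

\bibitem{Aanderaa74}
S.~O. Aanderaa, ``On $k$-tape versus $(k-1)$-tape real time computation,'' in
\emph{Complexity of Computation}, SIAM-AMS Proc., vol.~7, 1974, pp. 75--96.

\bibitem{PSS81}
W.~J. Paul, J.~I. Seiferas, and J.~Simon, ``An information-theoretic approach
to time bounds for on-line computation,'' \emph{J. Comput. System Sci.},
vol.~23, pp. 108--126, 1981.

\bibitem{Paul82}
W.~J. Paul, ``On-line simulation of $k+1$ tapes by $k$ tapes requires nonlinear
time,'' \emph{Inform. and Control}, vol.~53, pp. 1--8, 1982.

\bibitem{PSSN90}
R.~Paturi, J.~I. Seiferas, J.~Simon, and R.~E. Newman-Wolfe, ``Milking the
Aanderaa argument,'' \emph{Inform. and Comput.}, vol.~88, pp. 88--104, 1990.

\bibitem{Vitanyi84}
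P.~M.~B. Vit\'anyi, ``The simple roots of real-time computation hierarchies,''
in \emph{Proc. ICALP}, 1984.

\bibitem{HW26}
Y.~He and S.~Wu, ``How finite brains generalize without bound: spatial memory
as a universal computer,'' arXiv:2611.07920, 2026.

\bibitem{GJ95}
P.~W. Goldberg and M.~R. Jerrum, ``Bounding the Vapnik--Chervonenkis dimension
of concept classes parameterized by real numbers,'' \emph{Machine Learning},
vol.~18, pp. 131--148, 1995.

\bibitem{SYS13}
\"O.~Salehi, A.~Yakary{\i}lmaz, and A.~C.~C. Say, ``Real-time vector
automata,'' in \emph{Proc. FCT}, 2013, arXiv:1303.6129.

\bibitem{Salehi19}
\"O.~Salehi, ``Extended models of finite automata,'' arXiv:1912.11699, 2019.

\bibitem{SS95}
H.~T. Siegelmann and E.~D. Sontag, ``On the computational power of neural
nets,'' \emph{J. Comput. System Sci.}, vol.~50, pp. 132--150, 1995.

\bibitem{MJLLS26}
W.~Merrill, H.~Jiang, Y.~Li, A.~Lin, and A.~Sabharwal, ``Why are linear RNNs
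more parallelizable?'' arXiv:2603.03612, 2026.

\bibitem{WGY18}
G.~Weiss, Y.~Goldberg, and E.~Yahav, ``On the practical computational power of
finite precision RNNs for language recognition,'' in \emph{Proc. ACL}, 2018.

\bibitem{ZLWS26}
N.~Zubi\'c, Q.~Li, Y.~Wang, and D.~Scaramuzza, ``When does tool use increase
the expressive power of finite-precision recurrent models?''
arXiv:2607.06155, 2026.

\bibitem{Walters82}
P.~Walters, \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\bibitem{CT06}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed.
Wiley, 2006.

\bibitem{BCS97}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi, \emph{Algebraic Complexity
Theory}. Springer, 1997.

\bibitem{Heintz83}
J.~Heintz, ``Definability and fast quantifier elimination in algebraically
closed fields,'' \emph{Theoret. Comput. Sci.}, vol.~24, pp. 239--277, 1983.

\end{thebibliography}

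\end{document}
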